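\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\disc}{disc}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\Crst}{\mathcal{C}_{rst}}
\newcommand{\Jrst}{\mathcal{J}_{rst}}
\newcommand{\tCrst}{\widetilde{\mathcal{C}}_{rst}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tb}{{\tilde b}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{The $(3,3)$-isogeny of genus $2$ Jacobians via a Cremona transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruin, Flynn and Testa found an equation for the curve whose Jacobian is the
quotient of a genus~$2$ Jacobian by a rational isotropic $(\ZZ/3)^2$, and
verified it by computer. We prove their formula by hand, including the
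quadratic twist, by relating the Weierstrass points of the two curves through
a quadratic transformation of the plane.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field in which $6\neq0$ and let $K=k(r,s,t)$. This note concerns
the genus~$2$ curve
\begin{equation}\label{eq:Crst}
\Crst\colon y^2=F_{rst}(x)=G_1^2+4sH_1^3=G_2^2+4stH_2^3
\end{equation}
of Bruin, Flynn and Testa \cite{BFT}, where
\begin{gather*}
H_1=x^2+rx+t,\qquad H_2=x^2+x+r,\qquad G_1=G_0+2t,\qquad G_2=G_0+2x^3,\\
G_0=s(x+r)^3-3st\,x(x+r)-(st+1)(x^3+t).
\end{gather*}
Subtracting a canonical divisor from $\{H_i=0,\ y=G_i\}$, for $i=1,2$, gives
generators of an isotropic subgroup $\Sigma\simeq(\ZZ/3)^2$ of the Jacobian
$\Jrst$. The central result of \cite{BFT}, Theorem~9 there, says that
$\Jrst/\Sigma$ is the Jacobian of
\begin{equation}\label{eq:Ctilde}
\tCrst\colon -3y^2=(\Delta G_0)^2+4\Delta st\,\tH_4^3,
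\end{equation}
where
\begin{gather*}
\tH_4=(r-1)(rs-st-1)x^2+(r^3s-2r^2s+rst+r-st^2+st-t)x-(r^2-t)(rs-st-1),\\
\Delta=\delta^2s^2+\big((r-t)^3-3(r-t)\delta\big)s+\delta,\qquad
\delta=r^3-3rt+t^2+t.
\end{gather*}
(In \cite{BFT} the polynomials $G_i$ and $\Delta$ are multiplied out.) The
original proof uses a map between quartic Kummer surfaces that is too large to
print, and tests it by machine at $103\times68\times37$ values of $(r,s,t)$.
We give a proof in which every identity can be checked by hand. It needs no
equations for Kummer surfaces, for the group law or for the isogeny, and it
uses no result of \cite{BFT}.

In Section~\ref{sec:weier} we prove a reciprocity law. A $3$-torsion point
determines a quadratic polynomial, such as $H_1$ or $H_2$. At corresponding
Weierstrass points, the quadratics of the kernel and those of the dual kernel
take inversely proportional values. The idea of pulling back second order theta
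functions from the quotient to the original curve, and finding the new branch
points on a conic, is due to Dolgachev and Lehavi \cite{DL}. Smith \cite{Smith}
developed it into an algorithm that computes the isogenous curve up to
quadratic twist. Here we single out three such functions, attached to the dual
kernel, whose values at the Weierstrass points can be written down at once.

In Section~\ref{sec:param} we give $\Crst$ a symmetric form, in which its
branch points are the six tangents from $(1:1:1)$ to a Hesse cubic. Up to
scaling the coordinates, this description is that of Bruin and Nasserden
\cite[Proposition~2.8]{BN}. In Section~\ref{sec:cremona} we show that
inverting and rescaling the coordinates of the six points of tangency gives the
same configuration on a second Hesse cubic.

In Section~\ref{sec:isog} the reciprocity law identifies the second
configuration with the isogenous curve, and \eqref{eq:Ctilde} appears as the
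discriminant of a cubic polynomial; see Theorems~\ref{T:sym} and~\ref{T:main}.
As in \cite{BFT}, the factor $-3$ comes from the Galois action on the dual
kernel.

The isogeny formulas of \cite{BFT} were shortened in \cite{DK1}, and the
resulting involution on the parameters was put in symmetric form in
\cite[Section~2]{BFS}. Both papers start from the results of \cite{BFT}.
Independent constructions of $(3,3)$-isogenies are given in \cite{CCS} and
\cite{DK2}, on theta models for which the full $2$-torsion, respectively
$3$-torsion, is rational. Our proof relies on none of the works mentioned so
far. We quote only general facts on abelian varieties, stated where they are
needed.

\section{Three-torsion and Weierstrass points}\label{sec:weier}

Let $C\colon y^2=F$ be a curve of genus $2$, where $F$ is a squarefree binary
sextic form over $K$. We write $J$ for its Jacobian, $\iota$ for the
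hyperelliptic involution and $\kappa$ for the canonical class. Points are taken
over $K^\sep$, and Weierstrass points are identified with roots of $F$. The
sections of $\omega_C^2$ are the quadratic forms. Those of $\omega_C^3$ are the
expressions $cy+\rho$, with $c$ a constant and $\rho$ a cubic form.

A nonzero $T\in J$ equals $[P+Q-\kappa]=[P-\iota Q]$ for a unique effective
divisor $P+Q$. The \emph{quadratic of} $\pm T$ is the form, defined up to a
scalar, whose roots are the images of $P,Q$ in $\PP^1$. If $T$ has order $3$
then its quadratic is coprime to $F$. Indeed, if $T=[P-w]$ with $w$ a
Weierstrass point, then $3P\in|3w|=w+|\kappa|$, which forces $P=w$.

Let $\Sigma=\{0,\pm T_1,\ldots,\pm T_4\}\subset J[3](K)$ be an isotropic
subgroup of order $9$, and let $h_n$ be the quadratic of $T_n$, chosen over $K$.
Throughout this section we assume that $h_1,h_2,h_3$ are pairwise coprime. Then
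$h_4$ is coprime to each of them. For if it shared a root with $h_1$, say, we
could write $\pm T_1=[P-P']$ and $\pm T_4=[P-P'']$. The difference $[P''-P']$
would be $\pm T_2$ or $\pm T_3$, so $P'$ would give a common root of $h_1$ and
$h_2h_3$.

Let $\phi\colon J\to B=J/\Sigma$ be the quotient map. We use two standard
facts.

\begin{enumerate}
\item[(A)] The surface $B$ has a principal polarization that pulls back to
three times that of $J$ \cite[Proposition~16.8]{Milne}. Let $\Sigma'\subset B$
be the kernel of the dual isogeny and let $\Theta$ be a theta divisor on $B$.
For $U\in\Sigma'$ there is a function $\psi_U$ with divisor
$\phi^*(\Theta+U)-\phi^*\Theta$, where $\Theta+U$ is the translate. The rule
$\psi_U(P+T)=e_\phi(T,U)\psi_U(P)$ defines a perfect Galois equivariant pairing
$e_\phi\colon\Sigma\times\Sigma'\to\mu_3$ \cite[\S\S15, 20]{Mumford}. In
particular $\Sigma'\simeq\mu_3\times\mu_3$.

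\item[(B)] Geometrically, a theta divisor on a principally polarized abelian
surface is either a smooth genus $2$ curve in its Jacobian, or the union of a
horizontal and a vertical fibre in a product of two elliptic curves
\cite[Satz~2]{Weil}. The symmetric theta divisors form a torsor under the
$2$-torsion. By inspection, each has odd multiplicity at exactly six
$2$-torsion points: its Weierstrass points in the first case, and three points
on each component in the second.
\end{enumerate}

Let $U_i\in\Sigma'$ generate the annihilator of $T_i$ under $e_\phi$. The pair
$\pm U_i$ is Galois stable, and $e_\phi(T_n,U_i)\neq1$ for $n\neq i$.

To keep track of fields of definition we use the torsors $J^1=\Pic^1_C$ and
$B^1=J^1/\Sigma$, again writing $\phi$ for the quotient map. The first contains
$C$, and $\iota$ acts on both by $D\mapsto\kappa-D$. Over $K^\sep$, taking a
Weierstrass point as origin identifies $J^1,B^1,\iota$ with $J,B,-1$.

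\begin{lemma}\label{L:theta}
There is a symmetric theta divisor $C'\subset B^1$, defined over $K$, whose six
points in \textup{(B)} are the images of the Weierstrass points of $C$. No
translate of $C'$ contains $\phi(C)$, and $\phi^*C'$ cuts out on $C$ the divisor
of the section $y$ of $\omega_C^3$.
\end{lemma}

\begin{proof}
For each of the sixteen symmetric theta divisors $\Theta$ on $B^1$, the class
of $\phi^*\Theta-3C$ is symmetric and algebraically trivial, hence is killed by
$2$. As $\phi$ has odd degree, $\phi^*$ is bijective on the $2$-torsion of
$\Pic^0$. So exactly one of the sixteen, say $C'$, satisfies $\phi^*C'\sim3C$.
Being unique, it is defined over $K$.

A function with divisor $\phi^*C'-3C$ is even or odd under $\iota$. Since
$\iota$ acts as $-1$ on the tangent space at each of its sixteen fixed points,
the multiplicity of this divisor has the same parity at all of them. Hence the
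fixed points where $\phi^*C'$ has odd multiplicity are either the six
Weierstrass points of $C$ or the other ten. The map $\phi$ is \'etale and
bijective on fixed points, so (B) excludes the second case.

If a translate of $C'$ contained $\phi(C)$, its pull-back would contain the
nine distinct translates $C+T$ with $T\in\Sigma$. This is impossible, as the
pull-back is numerically equivalent to $3C$. Finally, $\phi^*C'$ cuts out a
divisor of degree $3C\cdot C=6$ containing all the Weierstrass points.
\end{proof}

We may therefore identify the pull-back of $\sO(C')$ to $C$ with $\omega_C^3$,
over $K$.

\begin{lemma}\label{L:xi}
For $i=1,2,3$ there is a section $\xi_i$ of $\sO(2C')$ over $K$, with divisor
$(C'+U_i)+(C'-U_i)$, whose pull-back to $C$ is a sextic form congruent to
$h_1h_2h_3h_4/h_i$ modulo $F$.
\end{lemma}

\begin{proof}
Take $\Theta=C'$ in (A). By Lemma~\ref{L:theta}, the function $\psi_{U_i}$
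restricts on $C$ to a nonzero function $c+\rho/y$, with $\rho$ a cubic form.
Let $n\in\{1,2,3,4\}$ differ from $i$, put $\zeta=e_\phi(T_n,U_i)$ and write
$T_n=[P+Q-\kappa]$. In $J^1$ we have $P=\iota Q+T_n$ and $Q=\iota P+T_n$, and
none of these points lies on $\phi^*C'$. So the values $z_P,z_Q$ of the odd
function $\rho/y$ at $P,Q$ satisfy
\[
c+z_P=\zeta(c-z_Q),\qquad c+z_Q=\zeta(c-z_P).
\]
Since $\zeta\neq1$, subtraction gives $z_P=z_Q$. Then
$(1+\zeta)z_P=(\zeta-1)c$, and squaring gives $z_P^2=-3c^2$. Thus $h_n$
divides $\rho^2+3c^2F$. If $P=Q$, we obtain the required double root by the same
calculation at the two points reducing to $P$ with $x$-coordinates
$x(P)\pm\varepsilon$, where $\varepsilon^2=0$; their sum is still $2P$.

As the $h_n$ are pairwise coprime, it follows that
\begin{equation}\label{eq:three}
\rho^2+3c^2F=\gamma\, h_1h_2h_3h_4/h_i
\end{equation}
for a constant $\gamma$, which is nonzero because $F$ is not a square.

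The divisor $(C'+U_i)+(C'-U_i)$ is defined over $K$, and is equivalent to $2C'$
by the theorem of the square. So it is the divisor of a section $\xi_i$ over
$K$. Its two parts are exchanged by $\iota$, so they pull back to the divisors
of $\rho+cy$ and $\rho-cy$. Hence $\xi_i$ pulls back to a nonzero multiple of
$\rho^2-c^2F$. By \eqref{eq:three} this $K$-rational form is congruent modulo
$F$ to a nonzero multiple of $h_1h_2h_3h_4/h_i$. The multiplier lies in $K$,
and we scale $\xi_i$ to make it $1$.
\end{proof}

\begin{thm}\label{T:recip}
For each Weierstrass point $w$ of $C$ put
\[
p_w=\Big(\frac1{h_1(w)}:\frac1{h_2(w)}:\frac1{h_3(w)}\Big)\in\PP^2.
\]
Suppose that these six points are distinct and that no three are collinear. Then
$C'$ is a smooth genus $2$ curve with Weierstrass points $\phi(w)$, and
$B\simeq\Jac(C')$ as principally polarized abelian surfaces over $K$. The
quadratics $h_i'$ of the $U_i$ can be chosen over $K$ so that
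$(h_1':h_2':h_3')$ maps each $\phi(w)$ to $p_w$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:xi}, the map $(\xi_1:\xi_2:\xi_3)$ sends $\phi(w)$ to $p_w$. If
$C'$ were geometrically reducible, then $2C'$ would have degree $2$ on each
elliptic component. The $\xi_i$ would be linearly dependent there, making three
of the $p_w$ collinear. So (B) shows that $C'$ is smooth of genus $2$ and that
$C'\subset B^1$ induces an isomorphism $\Jac(C')\to B$ respecting the
polarizations.

By adjunction, $\xi_i$ restricts to a section $h_i'$ of $\omega_{C'}^2$. If
$U_i=[P+Q-\kappa_{C'}]$, then $C'+U_i$ and $C'-U_i$ cut out $P+Q$ and
$\iota P+\iota Q$ on $C'$. Hence $h_i'$ is the quadratic of $U_i$.
\end{proof}

\section{A symmetric parametrisation}\label{sec:param}

From now on $\{i,j,l\}=\{1,2,3\}$, and unmarked sums run over $i=1,2,3$. Put
\[
(b_1,b_2,b_3)=\Big(\frac t{r^2},\ r,\ \frac{rs}{st+1}\Big),\qquad
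\beta=b_1b_2b_3=\frac{st}{st+1},
\]
so that $K=k(b_1,b_2,b_3)$. We define ternary forms
\begin{align*}
h_i&=b_ix_i^2-x_jx_l,& R&=\textstyle\sum b_ix_i^3-(\beta+2)x_1x_2x_3,\\
g_i&=R-2(1-\beta)x_ih_i,& f&=R^2+4(1-\beta)h_1h_2h_3.
\end{align*}
They satisfy
\begin{equation}\label{eq:key}
x_iR+h_jh_l=b_jb_lh_i^2+(1-\beta)x_i^2h_i,
\end{equation}
since both sides equal $b_ix_i^4-(\beta+1)x_i^2x_jx_l+b_jb_lx_j^2x_l^2$.
Squaring $g_i$ and using \eqref{eq:key}, we get
\begin{equation}\label{eq:torus}
f=g_i^2+4(1-\beta)b_jb_lh_i^3.
\end{equation}
Let $L$ be the line $x_1+x_2+x_3=0$ and let $C_b$ be its double cover $y^2=f$.
The substitution
\begin{equation}\label{eq:subs}
(x_1,x_2,x_3)=(r,\ x,\ -x-r)
\end{equation}
gives $h_1=H_1$, $h_2=rH_2$ and $g_i=-rG_i/(st+1)$ for $i=1,2$. After scaling
$y$ by this last factor, \eqref{eq:torus} becomes \eqref{eq:Crst}. So we
identify $C_b$ with $\Crst$.

\begin{lemma}\label{L:family}
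On $L$, the form $f$ is squarefree, the forms $h_1,h_2,h_3$ are linearly
independent and pairwise coprime, and $h_i$ has splitting field
$K(\sqrt{1-4b_i})$. Put $D_i=\{h_i=0,\ y=g_i\}$. The classes $T_i=[D_i-\kappa]$
have order $3$ and sum $0$, and $\Sigma=\langle T_1,T_2\rangle$ is isotropic of
order $9$.
\end{lemma}

\begin{proof}
Let $\alpha$ be any of the three cube roots of $t$. Since
$G_1\equiv t-x^3\pmod s$, we have
\[
s^{-1}F_{rst}(\alpha+z\sqrt s)\equiv9\alpha^4z^2+4H_1(\alpha)^3\pmod{\sqrt s}.
\]
The right side has two simple roots, so Hensel's lemma gives six distinct roots
of $F_{rst}$. When all $1/b_i$ are specialized to $0$, the forms $h_i/b_i$
become $x_i^2$, which are independent and pairwise coprime on $L$. The
discriminant of $h_i=b_i(x_j+x_l)^2-x_jx_l$ is $1-4b_i$.

The sections $y-g_i$ and $y-R$ of $\omega^3$ have divisors $3D_i$ and
$D_1+D_2+D_3$, so $3T_i=0$ and $T_1+T_2+T_3=0$. As $h_i$ has distinct roots,
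$T_i$ is nonzero with quadratic $h_i$, and hence $T_1\neq\pm T_2$. The Weil
pairing $e_3(T_1,T_2)$ is a cube root of unity in $K$, so it lies in $k$. It is
therefore unchanged when we swap $b_1,x_1$ with $b_2,x_2$. This swap exchanges
$T_1$ and $T_2$, so it also inverts the pairing. Thus $e_3(T_1,T_2)=1$.
\end{proof}

Consider the following Hesse cubic, which is smooth because $\beta\ne1$, and
its polar conic with respect to $(1:1:1)$:
\[
E_b=\sum Y_i^3/b_i-3Y_1Y_2Y_3,\qquad \Pi_b=\sum\big(Y_i^2/b_i-Y_jY_l\big).
\]
The next lemma is the classical equation of the dual curve (compare
\cite{AD}). We include the proof because the constant matters for the twist.
We normalize discriminants by
\[
\disc(c_0X^3+3c_1X^2Z+3c_2XZ^2+c_3Z^3)
=(c_0c_3-c_1c_2)^2-4(c_0c_2-c_1^2)(c_1c_3-c_2^2).
\]

\begin{lemma}\label{L:dual}
For vectors $u,v$ with cross product $u\times v$ we have
$\beta^2\disc E_b(Xu+Zv)=f(u\times v)$.
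\end{lemma}

\begin{proof}
A change of basis in the span of $u,v$ multiplies both sides by the sixth power
of its determinant. By density we may thus take $u=(1,0,-x_1)$ and
$v=(0,1,-x_2)$, so that $u\times v=(x_1,x_2,1)$. Then
\[
(c_0,c_1,c_2,c_3)=\Big(\frac1{b_1}-\frac{x_1^3}{b_3},\ \frac{x_1h_3}{b_3},\
\frac{x_2h_3}{b_3},\ \frac1{b_2}-\frac{x_2^3}{b_3}\Big),
\]
\[
c_0c_2-c_1^2=-\frac{h_1h_3}{b_1b_3},\qquad
c_1c_3-c_2^2=-\frac{h_2h_3}{b_2b_3},\qquad
c_0c_3-c_1c_2=\frac{R+2h_1h_2}{\beta}.
\]
The left side of the lemma is therefore $R^2+4h_1h_2(R+h_1h_2-b_1b_2h_3^2)$,
which is $f$ by \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{L:tangent}
The formula $w_i=Y_i^2/b_i-Y_jY_l$ defines a bijection $Y\mapsto w$ from
$S_b=\{E_b=\Pi_b=0\}\subset\PP^2$ to the six roots of $f$ on $L$. For
$Y\in S_b$ we have $Y_1Y_2Y_3\neq0$ and
\[
\big(h_1(w):h_2(w):h_3(w)\big)=\big(b_1/Y_1^2:b_2/Y_2^2:b_3/Y_3^2\big).
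\]
\end{lemma}

\begin{proof}
The tangent line to $E_b=0$ at $Y$ has coordinates $w$, and $w\in L$ exactly
when $\Pi_b(Y)=0$. By Lemma~\ref{L:dual} the zeros of $f$ are the tangent
lines, and a line touches a smooth cubic at most once. This gives the
bijection. The rest follows from the identity
\[
b_iw_i^2-w_jw_l=Y_iE_b(Y)+(1-1/\beta)\,b_iY_j^2Y_l^2,
\]
since $h_i$ does not vanish at a Weierstrass point.
\end{proof}

\section{The Cremona transformation}\label{sec:cremona}

Theorem~\ref{T:recip} and Lemma~\ref{L:tangent} suggest inverting the $Y_i$.
Define $m_i\in K$ by $1/b_i+1/m_i=1$, let $\sigma_1,\sigma_2,\sigma_3$ be the
elementary symmetric functions of $m_1,m_2,m_3$, and put
\[
m_0=1-\sigma_1,\qquad q=\sigma_2+m_0\sigma_1,\qquad
\tilde m_i=\frac{m_0}{q}\,m_i.
\]
A tilde on any object of this section or the previous one means that each $m_i$
is replaced by $\tilde m_i$, for $i=1,2,3$. We find $\tilde m_0=\sigma_2/q$ and
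$\tilde q=m_0\sigma_2/q^2$, so that $\tilde m_0/\tilde q=q/m_0$. Hence
$m_i\mapsto\tilde m_i$ defines an involution of $K$ over $k$, and
Lemmas~\ref{L:family}--\ref{L:tangent} also hold for $C_\tb$. We record that
\begin{equation}\label{eq:q}
q-m_0m_i=m_j+m_l-m_j^2-m_jm_l-m_l^2.
\end{equation}

\begin{lemma}\label{L:cremona}
The transformation $W_i=m_i/Y_i$ maps $S_b$ bijectively to $S_\tb$.
\end{lemma}

\begin{proof}
Both sets have six points and the map is injective, so it is enough to show
that $Y\in S_b$ implies $W\in S_\tb$. In the definition of $S_b$ we may replace
$E_b$ by
\[
\Gamma_b=E_b-(Y_1+Y_2+Y_3)\Pi_b=\sum Y_i^2(Y_j+Y_l)/m_i.
\]
We have
\[
\frac{\Gamma_b(Y)}{Y_1Y_2Y_3}=\sum_{i\neq j}\frac1{W_iY_j}
=\frac{m_0}{q}\cdot\frac{\Gamma_\tb(W)}{W_1W_2W_3},
\]
where the sum is over the six ordered pairs. So $\Gamma_\tb(W)=0$. Next consider
the quartic
\[
\Omega=\Big(\sum(1-m_i)Y_i\Big)\Gamma_b+\Big(\sum Y_jY_l\Big)\Pi_b.
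\]
It has no term $Y_i^4$, and the coefficient of $Y_i^3Y_j$ is
$(1-m_i)/m_i+1/b_i=0$. Using \eqref{eq:q}, the coefficients of $Y_j^2Y_l^2$ and
$Y_i^2Y_jY_l$ are
\[
\frac{1-m_l}{m_j}+\frac{1-m_j}{m_l}-1=\frac{q-m_0m_i}{m_jm_l}
\qquad\text{and}\qquad
\frac{2-m_j-m_l}{m_i}+\frac1{b_i}-2=\frac{m_0}{m_i}.
\]
Since $1/\tb_i=1-q/(m_0m_i)$, we conclude that
\[
0=\frac{\sigma_3\,\Omega(Y)}{(Y_1Y_2Y_3)^2}
=\sum\Big(\frac q{m_i}-m_0\Big)W_i^2+m_0\sum W_jW_l=-m_0\,\Pi_\tb(W).\qedhere
\]
\end{proof}

\section{The isogeny}\label{sec:isog}

\subsection{The isogenous curve}

We first identify the quotient in the symmetric parameters.

\begin{thm}\label{T:sym}
As a principally polarized abelian surface over $K$, the quotient
$\Jac(C_b)/\Sigma$ is isomorphic to the Jacobian of the double cover
$-3y^2=\tilde f$ of $L$.
\end{thm}

\begin{proof}
Lemmas~\ref{L:tangent} and~\ref{L:cremona} give a bijection
$w\mapsto Y\mapsto W\mapsto\tilde w$ from the roots of $f$ on $L$ to those of
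$\tilde f$. Put $\gamma_i=m_i^2/(b_i\tb_i)$. As points of $\PP^2$,
\[
\big(\gamma_i\tilde h_i(\tilde w)\big)_i=\big(\gamma_i\tb_i/W_i^2\big)_i
=\big(Y_i^2/b_i\big)_i=\big(1/h_i(w)\big)_i=p_w.
\]
The forms $\gamma_i\tilde h_i$ are independent, so they embed $L$ as a smooth
conic. The $p_w$ are thus six distinct points on a smooth conic, and
Theorem~\ref{T:recip} applies to $C_b$.

The forms $h_i'$ of that theorem are independent, because the $p_w$ are not
collinear. They too parametrize a smooth conic through the six points $p_w$, so
the two conics coincide. Comparing the parametrizations gives an isomorphism
$\PP^1\to L$ over $K$ that takes the branch points of $C'$ to the roots of
$\tilde f$, and the roots of $h_i'$ to those of $\tilde h_i$. Hence $C'$ has a
model $-3y^2=d\tilde f$, with $d\in K^\times$, in which $U_i$ has quadratic
$\tilde h_i$.

It remains to see that $d$ is a square. By (A), Galois acts on $\Sigma'$ through
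the character of $K(\sqrt{-3})/K$. So $U_i$ becomes a $K$-rational class on the
twist $y^2=d\tilde f$. Its effective divisor of degree $2$ is then $K$-rational
and has one point over each root of $\tilde h_i$. These points are therefore
defined over $K_i=K\big((1-4\tb_i)^{1/2}\big)$. By \eqref{eq:torus} they satisfy
$y^2=d\tilde g_i^2\neq0$, so $d$ is a square in $K_i$. Since
$K=k(\tb_1,\tb_2,\tb_3)$ we have $K_1\cap K_2=K$, and $d$ is a square in $K$.
\end{proof}

A change of coordinate on $L$ now gives the theorem of Bruin, Flynn and Testa.

\begin{thm}[{\cite[Theorem~9]{BFT}}]\label{T:main}
Let $k$ be any field of characteristic other than $2$ and $3$. The curve
$\tCrst$ in \eqref{eq:Ctilde} has genus $2$, and
\[
\Jrst/\Sigma\simeq\Jac(\tCrst)
\]
as principally polarized abelian surfaces over $k(r,s,t)$. The same holds over
$k$ for every $(r,s,t)\in k^3$ for which the right sides of \eqref{eq:Crst} and
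\eqref{eq:Ctilde} are squarefree as binary sextics.
\end{thm}

\subsection{Proof of Theorem~\ref{T:main}}

For $x_1+x_2+x_3=0$, put $u=(1,1,1)$ and $v=(m_1x_1,m_2x_2,m_3x_3)$. The map
$(x_1,x_2,x_3)\mapsto u\times v$ is a linear automorphism of the plane
$x_1+x_2+x_3=0$, since $\sum1/m_i\neq0$. We substitute $W=Xu+Zv$ in
\[
-m_0E_\tb(W)=q\sum W_i^3/m_i-m_0\Big(\sum W_i^3-3W_1W_2W_3\Big).
\]
The coefficient of $X^3$ is $q\sigma_2/\sigma_3$, and that of $3X^2Z$ is
$q\sum x_i=0$. Using $x_i^2=-x_ix_j-x_ix_l$ and $3x_1x_2x_3=\sum x_i^3$, those
of $3XZ^2$ and $Z^3$ are
\[
-\sum\big(q(m_j+m_l)-m_0(m_j^2+m_jm_l+m_l^2)\big)x_jx_l
\qquad\text{and}\qquad
\sum\big(qm_i^2-m_0(m_i^3-\sigma_3)\big)x_i^3.
\]
Now $m_j^2+m_jm_l+m_l^2=\sigma_1(m_j+m_l)-\sigma_2$ and
$m_i^3-\sigma_3=\sigma_1m_i^2-\sigma_2m_i$, while $q-m_0\sigma_1=\sigma_2$.
Hence
\[
-\frac{m_0}{\sigma_2}E_\tb(Xu+Zv)=\frac q{\sigma_3}X^3-3h_0XZ^2+g_0Z^3,
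\]
where
\begin{align*}
h_0&=\sum(1-m_i)x_jx_l,\\
g_0&=\sum m_i(m_i+m_0)x_i^3=\sum m_i(m_j-1)(m_l-1)x_i^3-3\sigma_3x_1x_2x_3.
\end{align*}
By Lemma~\ref{L:dual}, the sextic $\tilde f(u\times v)$ equals
\begin{equation}\label{eq:disc}
q^2g_0^2-4q\sigma_3h_0^3
\end{equation}
up to a square factor in $K^\times$.

We express \eqref{eq:disc} in terms of $r,s,t$ and the coordinate $x$ of
\eqref{eq:subs}. Put
\[
a=r-t,\qquad \tau=sa-1,\qquad \eta=(t-r^2)(r-1)=a^2-\delta,\qquad\nu=\eta\tau.
\]
Then
\[
(m_i)_i=\Big(\frac t{t-r^2},\ \frac r{r-1},\ \frac{rs}\tau\Big),\qquad
(m_i-1)_i=\Big(\frac{r^2}{t-r^2},\ \frac1{r-1},\ \frac{st+1}\tau\Big),
\]
from which we read off $\nu\sigma_3=r^2st$ and
\begin{align*}
\nu g_0&=r^3\big((st+1)(t+x^3)-s(x+r)^3+3st\,x(x+r)\big)=-r^3G_0,\\
\nu h_0&=r\tau(x+r)\big(r(r-1)x+t-r^2\big)-r(st+1)\eta x=r^2\tH_4.
\end{align*}
With $n=1-m_1-m_2=ra/\eta$, equation \eqref{eq:q} says that
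$q=(m_1-1)(m_2-1)-n^2+nm_3-m_3^2$. Therefore
\[
-\nu^2q/r^2=\delta\tau^2-sa\eta\tau+s^2\eta^2
=\delta^2s^2+(a^3-3a\delta)s+\delta=\Delta.
\]
Together these give
\[
q^2g_0^2-4q\sigma_3h_0^3
=\frac{r^{10}}{\nu^6}\Big((\Delta G_0)^2+4\Delta st\,\tH_4^3\Big).
\]
So $\tCrst$ is isomorphic over $K$ to the genus $2$ curve $-3y^2=\tilde f$, and
Theorem~\ref{T:sym} proves the first assertion.

Finally, let $V$ be the open subset of $(r,s,t)$-space on which both sextics are
squarefree. Both Jacobians are principally polarized abelian schemes over $V$.
Their $3$-torsion is finite \'etale, so $T_1,T_2$ stay independent in every
fibre. A homomorphism between the generic fibres of abelian schemes over a
normal noetherian integral base extends uniquely to the base
\cite[Proposition~I.2.7]{FC}. Our isomorphism and its inverse therefore extend
over $V$, compatibly with the polarizations, and can be specialized at any
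point of $V$.\qed

\end{document}
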